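\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tors}{\mathrm{tors}}

\title[A torus with torsion in $\CH^2(BT)$]{A nine-dimensional torus with torsion in its second equivariant Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Scavia's theorem that $\CH^2(BT)$ can have torsion for an algebraic torus $T$. Our torus has dimension $9$ and is split by four square roots. The torsion class is a difference of two Chern classes, and it is detected on the quaternion group of order $8$.
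\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a linear algebraic group over a field $F$. Choose a representation of $H$ with an invariant open subscheme $U$, whose complement has codimension greater than $i$, such that there is an $H$-torsor $U\to U/H$. By B.~Totaro \cite[\S 1]{totaro}, such a choice is possible with $U/H$ smooth and quasi-projective, and the group
\[\CH^i(BH):=\CH^i(U/H)\]
depends only on $H$ and $i$.

For a split torus $T$ with character lattice $M$, first Chern classes identify $\CH^*(BT)$ with $\Sym(M)$, so there is no torsion. For an arbitrary torus, S.~Blinstein and A.~Merkurjev met the torsion subgroup $\CH^2(BT)_{\tors}$ in their description of the cohomological invariants of degree $3$ \cite[Theorem B]{bm}. They proved that it is a finite group killed by $2$ \cite[Theorem 4.7]{bm}, and asked the following.

\begin{question}[{\cite[Question 4.9]{bm}}]\label{question}
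Does $\CH^2(BT)_{\tors}$ vanish for all tori $T$?
\end{question}

Merkurjev \cite{merkurjev} translated the question into one about coflasque resolutions of lattices. He obtained a positive answer in several cases, among them fields of characteristic $2$ and splitting groups whose Sylow $2$-subgroups are cyclic or isomorphic to $(\Z/2)^2$. F.~Scavia \cite[Theorem 1.2]{scavia} then showed that the answer is negative in general. His torus has dimension $4033$, and its splitting group is a Sylow $2$-subgroup of the Suzuki group $\operatorname{Sz}(8)$. His proof rests on Merkurjev's translation, on \cite[Theorem B]{bm}, and on machine-computed tables for the cohomology of this group of order $64$. Later F.~Sala \cite[Theorem 5.8]{sala} found torsion in codimension $3$, for a torus of dimension $4$ with splitting group $Q_8$.

The aim of this paper is to give a direct proof of Scavia's theorem, in the following more precise form.

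\begin{thm}\label{mainthm}
Let $k$ be a subfield of $\C$, and let $F=k(t_1,t_2,t_3,t_4)$ be the field of rational functions in four variables. There is an $F$-torus $T$ of dimension $9$, split by $F(\sqrt{t_1},\dots,\sqrt{t_4})$, such that $\CH^2(BT)_{\tors}\neq 0$.
\end{thm}

The nine dimensions are indexed by the entries of a $3\times 3$ array. The rows of the array give one $12$-dimensional representation of $T$, the columns give another, and the torsion class is the difference of their second Chern classes. The proof uses none of the results of \cite{bm,merkurjev,sala,scavia}, and no machine computation. It needs only standard properties of Chow groups and Chern classes, the Gysin sequence, and the Serre spectral sequence in degree $2$.

Some of the ideas have earlier sources. The study of torsion cycles through the topology of classifying spaces goes back to M.~Atiyah and F.~Hirzebruch \cite{ah} and to Totaro \cite{totaro}. The pattern of nine signs constrained along six lines is that of the magic square of N.~D.~Mermin \cite{mermin} and A.~Peres \cite{peres}. The example was suggested by a computation of signs in the central extensions of J.-L.~Brylinski and P.~Deligne \cite{bd}, which do not appear in the proof.

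The argument has three steps. In Section~\ref{sec2} we reduce the construction of a torsion class to three conditions on a pair of representations of a semidirect product $S\rtimes G$; see Proposition~\ref{criterion}. In Section~\ref{sec3} we define the example and check the first two conditions. In Section~\ref{sec4} we check the third by restricting to $Q_8$.

\section{Reduction to topological Chern classes}\label{sec2}

Let $k$ be a subfield of $\C$. Let $G=\{\pm1\}^n$ act on $\A^n=\Spec k[v_1,\dots,v_n]$ by changing the signs of the coordinates, and set
\[E:=k(v_1,\dots,v_n),\qquad F:=E^G=k(v_1^2,\dots,v_n^2).\]
Let $S$ be a split $k$-torus on which $G$ acts by group automorphisms, let $M$ be its character lattice, and set
\[\Gamma:=S\rtimes G,\qquad T:=(S\times_k\Spec E)/G.\]
Thus $T$ is the $F$-torus split by $E$ with character lattice $M$. We let $\Gamma$ act on $\A^n$ through $G$. \emph{Throughout this section we assume that $M^G=0$.}

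All cohomology is singular cohomology with integer coefficients, and in topological statements we write $S$ and $\Gamma$ for $S(\C)$ and $\Gamma(\C)$. For a $\Gamma$-space $Y$, we denote by $Y_{h\Gamma}:=(E\Gamma\times Y)/\Gamma$ the Borel construction, and by $H^*_\Gamma(Y)$ its cohomology.

\begin{lemma}\label{survive}
Let $f\in\C[v_1,\dots,v_n]$ be non-zero and $G$-invariant, and let $Y\subseteq\C^n$ be the locus $f\neq0$. If $a\in H^4(B\Gamma)$ maps to zero both in $H^4(BG)$ and in $H^4_\Gamma(Y)$, then $a=0$.
\end{lemma}

\begin{proof}
Choose real numbers $w_1,\dots,w_n$ which are linearly independent over $\Q$. For $r>0$ and $0\leq j\leq n$, consider the connected $G$-space
\[K_j:=\{(v_1,\dots,v_j)\in\C^j: |v_1|=r^{w_1},\dots,|v_j|=r^{w_j}\}.\]
On $K_n$, distinct monomials have absolute values given by distinct powers of $r$. So, for large $r$, one term of $f$ is larger in absolute value than the sum of all the others, and $K_n\subseteq Y$. Fix such an $r$, and let $a_j\in H^4_\Gamma(K_j)$ be the image of $a$. Then $a_n=0$, and $a_0=a$ because $K_0$ is a point. It suffices to show that $a_j=0$ implies $a_{j-1}=0$.

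Put $K:=K_{j-1}$. The homomorphisms $\Gamma\to G$ and $G\hookrightarrow\Gamma$ induce maps
\[p^*:H^*_G(K)\to H^*_\Gamma(K),\qquad s^*:H^*_\Gamma(K)\to H^*_G(K),\qquad s^*p^*=\operatorname{id}.\]
The fibre of $p:K_{h\Gamma}\to K_{hG}$ is $BS$, which is connected with $H^1(BS)=0$ and $H^2(BS)=M$. As $K$ is connected, $\pi_1(K_{hG})\to G$ is onto, so the monodromy invariants in $H^2(BS)$ are $M^G=0$. By the Serre spectral sequence, $p^*$ is surjective in degree $2$.

The map $K_j\to K$ is a circle bundle in the equivariant line bundle $K\times\C$, where $G$ acts on $\C$ by its $j$-th sign character. Its Euler class in $H^2_\Gamma(K)$ is therefore of the form $p^*e$, and we have the Gysin exact sequence
\[H^2_\Gamma(K)\xrightarrow{\ \cup\, p^*e\ }H^4_\Gamma(K)\longrightarrow H^4_\Gamma(K_j).\]
If $a_j=0$, it follows that $a_{j-1}=p^*b$ for some $b\in H^4_G(K)$. But $b=s^*a_{j-1}$ is the pullback of $a|_{BG}=0$. Hence $a_{j-1}=0$.
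\end{proof}

\begin{prop}\label{criterion}
Suppose that $W$ and $W'$ are representations of $\Gamma$ over $k$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c_2(W|_S)=c_2(W'|_S)$ in $\CH^2(BS)=\Sym^2(M)$;
\item $W|_G\simeq W'|_G$;
\item $c_2(W_\C)\neq c_2(W'_\C)$ in $H^4(B\Gamma)$.
\end{enumerate}
Then $\CH^2(BT)_{\tors}\neq0$.
\end{prop}

\begin{proof}
Choose a representation $V$ of $\Gamma$ and an invariant open subscheme $U\subseteq V$, with complement of codimension at least $3$, such that $U\to U/\Gamma$ is a $\Gamma$-torsor over a smooth quasi-projective variety. For a non-zero $f\in k[v_1,\dots,v_n]^G$, let $Y_f\subseteq\A^n$ be the locus $f\neq0$, and define
\[X_f:=(U\times_k Y_f)/\Gamma,\qquad X:=(U\times_k\Spec E)/\Gamma.\]
Each $X_f$ is open in the vector bundle $(U\times_k\A^n)/\Gamma$ over $U/\Gamma$, and $X$ is the generic fibre of $(U\times_k\A^n)/\Gamma\to\A^n/G$. In particular, $\CH^2(X)=\varinjlim_f\CH^2(X_f)$.

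The scheme $U':=(U\times_k\Spec E)/G$ is open in the representation $(V\otimes_kE)^G$ of $T$, and $U'\to X$ is a $T$-torsor, which over $E$ becomes the $S_E$-torsor $U_E\to(U/S)_E$. Therefore
\[\CH^2(X)=\CH^2(BT),\qquad \CH^2(X_E)=\Sym^2(M).\]
The representations $W$ and $W'$ define vector bundles on $U/\Gamma$. Let $\xi\in\CH^2(X)$ be the pullback of $c_2(W)-c_2(W')\in\CH^2(U/\Gamma)$. By (a), we have $\xi_E=0$. Pushing forward along $X_E\to X$, we get $2^n\xi=0$.

Suppose that $\xi=0$. Then $c_2(W)-c_2(W')$ already vanishes in $\CH^2(X_f)$ for some $f$. The cycle class map $\CH^2(X_f)\to H^4(X_f(\C))$ takes algebraic Chern classes to topological ones \cite[\S 19.1]{fulton}. The space $U(\C)$ is $4$-connected, because its complement in $V(\C)$ has real codimension at least $6$, and so $H^4(X_f(\C))=H^4_\Gamma(Y_f(\C))$. Thus the class
\[a:=c_2(W_\C)-c_2(W'_\C)\in H^4(B\Gamma)\]
maps to zero in $H^4_\Gamma(Y_f(\C))$. By (b), it also maps to zero in $H^4(BG)$. Lemma~\ref{survive} gives $a=0$, contradicting (c). So $\xi$ is a non-zero torsion class.
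\end{proof}

\section{The example}\label{sec3}

We index the nine coordinates of $\Gm^9$ by the positions $p$ of a $3\times3$ array, and denote by $e_p\in\Z^9$ the coordinate characters. A \emph{line} is a row or a column of the array. We say that an array of signs $\pm1$ is \emph{even} if the product of its entries along each of the six lines is $1$. Even arrays play two roles.

First, let $G$ be the group of even arrays under entrywise multiplication. Every $2\times2$ array of signs extends uniquely to an even array, so the upper left block identifies $G$ with $\{\pm1\}^4$. We let $g=(g_p)\in G$ act on $\Gm^9$ by $(u_p)\mapsto(u_p^{g_p})$. On characters, $g(e_p)=g_pe_p$.

Second, let $\mu\subseteq\Gm^9$ be the subgroup of points whose coordinates form an even array. It is fixed pointwise by $G$. We define
\[S:=\Gm^9/\mu,\qquad \Gamma:=S\rtimes G.\]
The character lattice $M$ of $S$ has finite index in $\Z^9$. For each $p$ there is a $g\in G$ with $g_p=-1$, and hence $M^G=0$. We are thus in the setting of Section~\ref{sec2}, with $n=4$.

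For a line $\ell$, consider the set of four characters
\[\Omega_\ell:=\Big\{\sum_{p\in\ell}\epsilon_pe_p\ :\ \epsilon_p=\pm1,\ \prod_{p\in\ell}\epsilon_p=1\Big\}.\]
These characters are trivial on $\mu$, so $\Omega_\ell\subseteq M$. The group $G$ permutes $\Omega_\ell$, and acts through a Klein four-group which is simply transitive on $\Omega_\ell$. Let $W_\ell$ be the representation of $\Gamma$ with basis $\{b_m\}_{m\in\Omega_\ell}$ and action
\[u\cdot b_m=m(u)\,b_m\quad(u\in S),\qquad g\cdot b_m=b_{g(m)}\quad(g\in G).\]
Finally, set
\[W:=\bigoplus_{\ell\text{ a row}}W_\ell,\qquad W':=\bigoplus_{\ell\text{ a column}}W_\ell.\]

\begin{lemma}\label{ab}
The representations $W$ and $W'$ satisfy conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{criterion}.
\end{lemma}

\begin{proof}
(a) We may compute in the torsion-free group $\Sym^2(\Z^9)$, which contains $\Sym^2(M)$. For every line $\ell$ we have
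\[\sum_{m\in\Omega_\ell}m=0,\qquad \sum_{m\in\Omega_\ell}m^2=4\sum_{p\in\ell}e_p^2.\]
A representation of $S$ with weights $m_j$ has $2c_2=(\sum m_j)^2-\sum m_j^2$. Every position lies in exactly one row and in exactly one column, so $c_2(W|_S)$ and $c_2(W'|_S)$ are both equal to $-2\sum_pe_p^2$.

(b) Let $\chi_p$ be the character $g\mapsto g_p$ of $G$. The restriction $W_\ell|_G$ is the regular representation of the Klein four-group above, that is, $1\oplus\bigoplus_{p\in\ell}\chi_p$. Therefore $W|_G$ and $W'|_G$ are both isomorphic to $1^{\oplus3}\oplus\bigoplus_p\chi_p$.
\end{proof}

\section{Proof of Theorem 1.2}\label{sec4}

We keep the notation of Section~\ref{sec3}, and work over $\C$. Let
\[Q_8=\langle\alpha,\beta\mid\alpha^2=\beta^2=(\alpha\beta)^2\rangle\]
be the quaternion group, and let $z:=\alpha^2$ be its central involution. Its irreducible representations are four characters, on which $z$ acts trivially, and one representation $\rho:Q_8\hookrightarrow\operatorname{SU}(2)$, on which $z$ acts by $-1$. Let $R$ be the direct sum of the four characters.

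\begin{lemma}\label{quaternion}
There is a homomorphism $\varphi:Q_8\to\Gamma$ such that
\[\varphi^*W\simeq R^{\oplus2}\oplus\rho^{\oplus2},\qquad \varphi^*W'\simeq\rho^{\oplus6}.\]
\end{lemma}

\begin{proof}
Let $O:=\C^\times\rtimes\langle\sigma\rangle$, where $\sigma^2=1$ and $\sigma u\sigma=u^{-1}$ for $u\in\C^\times$. The group $(\C^\times)^9\rtimes G$ consists of the $3\times3$ arrays with entries in $O$, multiplied entrywise, in which every line contains an even number of entries from the coset $\C^\times\sigma$. Its quotient by $\mu$ is $\Gamma$, and the action of an array on $W_\ell$ depends only on its entries along $\ell$. With $i=\sqrt{-1}$, consider the following elements of this group:
\[
x=\begin{bmatrix}1&\sigma&\sigma\\ i&\sigma&\sigma\\ 1&i&i\end{bmatrix},\qquad
y=\begin{bmatrix}\sigma&1&\sigma\\ \sigma&i&i\sigma\\ i&1&i\end{bmatrix},\qquad
xy=\begin{bmatrix}\sigma&\sigma&1\\ i\sigma&-i\sigma&-i\\ i&i&-1\end{bmatrix}.
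\]
Every element of $\C^\times\sigma$ has square $1$, so the squares $x^2$, $y^2$ and $(xy)^2$ are
\[
\begin{bmatrix}1&1&1\\ -1&1&1\\ 1&-1&-1\end{bmatrix},\qquad
\begin{bmatrix}1&1&1\\ 1&-1&1\\ -1&1&-1\end{bmatrix},\qquad
\begin{bmatrix}1&1&1\\ 1&1&-1\\ -1&-1&1\end{bmatrix}.
\]
Each of these three arrays has row products $1,-1,1$ and column products $-1,-1,-1$. They are therefore equal modulo $\mu$, and $\alpha\mapsto x$, $\beta\mapsto y$ defines a homomorphism $\varphi:Q_8\to\Gamma$.

The element $\varphi(z)$ acts on $W_\ell$ by the product of the entries of $x^2$ along $\ell$. If $\ell$ is a column or the second row, this product is $-1$, and hence $\varphi^*W_\ell\simeq\rho^{\oplus2}$.

If $\ell$ is the first row, then $x$ and $y$ permute the basis of $W_\ell$ through the sign changes $(1,-1,-1)$ and $(-1,1,-1)$. These generate a simply transitive Klein four-group, so $\varphi^*W_\ell\simeq R$.

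If $\ell$ is the third row, then $x$ and $y$ act diagonally. On the basis vector with signs $(\epsilon_1,\epsilon_2,\epsilon_3)$, they act by $i^{\epsilon_2+\epsilon_3}=-\epsilon_1$ and $i^{\epsilon_1+\epsilon_3}=-\epsilon_2$, respectively. All four characters occur, so again $\varphi^*W_\ell\simeq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $t_j=v_j^2$, and let $T$ be the $F$-torus obtained from $S$ as in Section~\ref{sec2}. It has dimension $9$ and is split by $E=F(\sqrt{t_1},\dots,\sqrt{t_4})$. By Proposition~\ref{criterion} and Lemma~\ref{ab}, it is enough to show that $c_2(\varphi^*W)\neq c_2(\varphi^*W')$ in $H^4(BQ_8)$.

We recall why $d:=c_2(\rho)\in H^4(BQ_8)$ has order $8$. The group $Q_8$ acts freely on the unit sphere $S^3$ of $\rho$, so the sphere bundle of $\rho$ over $BQ_8$ is homotopy equivalent to $S^3/Q_8$. Its Euler class is $d$, and its Gysin sequence reads
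\[H^3(S^3/Q_8)\longrightarrow H^3(S^3)=\Z\xrightarrow{\ 1\mapsto d\ }H^4(BQ_8).\]
The first map has image $8\Z$, since $S^3\to S^3/Q_8$ has degree $8$.

The determinants of $\rho$ and $R$ are trivial, so $c_1(\rho)=c_1(R)=0$. Moreover $2c_2(R)=0$, because $R$ is a sum of characters of order at most $2$. By Lemma~\ref{quaternion} and the Whitney formula,
\[c_2(\varphi^*W)=2c_2(R)+2d=2d,\qquad c_2(\varphi^*W')=6d.\]
These classes differ by $4d\neq0$, which completes the proof.
\end{proof}

\end{document}
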